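\documentclass{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.22in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}
\newtheorem{de}{Definition}[section]
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\DeclareMathOperator{\Hom}{Hom}

\title[Diffeological forms and Sjamaar forms]
{Diffeological forms and Sjamaar forms\\ for singular symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
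We compare two de Rham complexes of a symplectic quotient by a compact group.
Sjamaar's complex consists of the forms that extend to the ambient Hamiltonian
manifold, while the diffeological complex is defined using plots alone.
Karshon and Watts proved that they agree for regular quotients, and asked
whether this remains true for singular ones. We show that it does not, even
for functions. The same example disproves the conjecture of Herbig, Schwarz
and Seaton that the complexification of every linear symplectic quotient has
symplectic singularities.

In the other direction, we use families of two-dimensional plots to prove that
the complexes agree for all torus actions, and that they agree in an explicit
range of degrees when the slice representations are large.
A family of $\SU(2)$-quotients shows that this range is sharp.
It also shows that Sjamaar's complex depends on the presentation of the
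quotient, even when the Poisson algebra of smooth functions is fixed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a compact Lie group $G$ act on a symplectic manifold $M$ with equivariant
moment map $\Phi$, and let $Z=\Phi^{-1}(0)$. The symplectic quotient $X=Z/G$
is usually singular, and there are two natural ways to define differential
forms on it. One can use the forms on the principal stratum whose pullbacks
extend to $M$. Or one can regard $X$ as a diffeological space, and use
compatible families of forms on its plots. The second definition is intrinsic
to that diffeological space, while the first is much easier to compute with.

Arms, Cushman and Gotay~\cite{ACG} took the first approach for functions.
Sjamaar~\cite{Sj} extended it to forms and proved a de Rham theorem.
He remarked that his complex seems to depend on how $X$ is written as a
quotient, and showed that it is unchanged by symplectic
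induction~\cite[Section~4]{Sj}.
Watts~\cite{W} and Karshon and Watts~\cite{KW} proved that Sjamaar's complex
agrees with the diffeological one when $0$ is a regular value of $\Phi$.
They left the singular case open, asking in~\cite[Appendix~B]{KW} whether
each of the two complexes is contained in the other.
Barbieri, Watts and Ziegler~\cite{BWZ} later showed that the reduced
symplectic form is a diffeological form on all of $X$.
There has also been progress on forms on quotients of manifolds~\cite{Mi,L},
but there the space being divided is smooth and no extension problem arises.

That Sjamaar forms are diffeological follows quickly from a lemma of Sjamaar,
and we treat this as background (Proposition~\ref{prop:basic}).
The substance of the question is the converse:
\emph{is every diffeological form on $X$ a Sjamaar form?}
In this paper we show that the answer is yes for tori and no in general.

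Our approach has parallels in the work of Christensen and Wu~\cite{CW} on internal
tangent spaces. They read off the infinitesimal structure at a singular point
from the plots through it, rather than from an embedding. They show that
two-dimensional plots account for all relations among tangent
vectors~\cite[Proposition~3.4]{CW}, and they produce such relations by
inserting an independent scaling parameter into a
plot~\cite[Example~3.25]{CW}. They also find that a relation which holds in an
ambient space need not hold internally, as for three concurrent lines in the
plane~\cite[Example~3.20]{CW}.
This last example suggests looking for forms that do not extend.

In Subsection~\ref{ss:reduction}, we use a scaling parameter to expand a
diffeological form in a Taylor series. This reduces the question to whether
homogeneous forms on linear quotients are polynomial.
The constraints that we then use come from families of linear two-dimensional
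plots. In Subsections~\ref{ss:tori} and~\ref{ss:large} we show that they
suffice for all representations of tori, and, in a range of degrees, for large
representations of any compact group. The outcome is
Corollary~\ref{cor:positive}.

In Section~\ref{s:counter}, we construct forms that do not extend.
Theorem~\ref{thm:function} gives a diffeologically smooth function which is not
the restriction of a smooth function on $M$. As a by-product,
Corollary~\ref{cor:normal} disproves~\cite[Conjecture~1.2]{HSS}; we know of no
earlier counterexample to that conjecture.
Theorem~\ref{thm:su2} shows that our range of degrees for large representations
is sharp, and Theorem~\ref{thm:presentation} confirms the dependence on the
presentation that Sjamaar suspected.
Smoothness in these examples comes from a theorem of Joris, which Karshon,
Miyamoto and Watts~\cite{KMW} applied earlier to the diffeology of the cusp.
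Here are some of the cases that we decide:
\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|c|}
\hline
\bf Group & \bf Manifold & \bf Agree in degrees & \bf Differ in degree \\
\hline
any torus & any & all & none \\
\hline
$\SU(2)$ & binary forms of degree $\geq 5$ & all & none \\
\hline
$\SU(2)$ & $(\C^2)^k$, $k\geq 4$ & $\leq 2k-5$ & $2k-4$ \\
\hline
$\SU(2)$ & $(\C^2)^3$ & & $2$ \\
\hline
$\SU(2)^2\times\UU(1)$ & $\C^{14}$ & & $0$ \\
\hline
\end{tabular}
\end{center}
\medskip
We do not classify all representations for which the two complexes agree.

Throughout, functions and forms take complex values. Passing to real and
imaginary parts gives the same comparisons for real forms.
A polynomial on a unitary module is a polynomial in the coordinates and their
conjugates.

\section{Background on forms and symplectic quotients}\label{s:background}

We use~\cite{I} as our reference for diffeology, and~\cite{SL,Sj} for
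symplectic quotients.
The plots of a subset of a manifold are the smooth maps from open subsets of
Euclidean spaces that take values in the subset.
The plots of a quotient are the maps that locally lift to plots.

\begin{de}
A \dfn{$p$-form} $\alpha$ on a diffeological space $Y$ assigns an ordinary
$p$-form $\alpha(q)$ on $U$ to each plot $q:U\to Y$, in such a way that
$\alpha(q\circ g)=g^*\alpha(q)$ for every smooth $g:U'\to U$.
We write $\Omega(Y)$ for the complex of forms.
\end{de}

Pullback along a quotient map $\pi$ is injective, and its image consists of the
forms $\alpha$ with $\alpha(q)=\alpha(q')$ whenever
$\pi q=\pi q'$~\cite[6.38, 6.39]{I}.
Restricting a form to a subset always means pulling it back along the inclusion.

We will need the following result. It is due to Joris~\cite{J} for real
functions and to Duncan, Krantz and Parks~\cite{DKP} for complex ones.
The case of several variables follows from that of one variable by Boman's
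theorem; see also~\cite{T}.

\begin{thm}\label{thm:joris}
Let $U$ be open in $\R^n$ and let $f:U\to\C$ be any function.
If $f^2$ and $f^3$ are smooth, then $f$ is smooth.
\end{thm}

Let $G$, $M$, $Z$ and $X$ be as in the Introduction, with quotient map
$\pi:Z\to X$. The connected components $X_a$ of the orbit type pieces form a
locally finite stratification of $X$, and the strata $Z_a=\pi^{-1}(X_a)$ are
submanifolds of $M$. Each component of $X$ has a unique open stratum, which is
dense in it. We write $X_\prin$ for the union of these, and $Z_\prin$ for its
preimage. For a unitary module $V$ of a compact group $H$, we write $\mu$ for
the quadratic moment map, $Z_V=\mu^{-1}(0)$ and $X_V=Z_V/H$.

Let $z\in Z$ have stabilizer $H$. Write the symplectic slice at $z$ as
$E\oplus V$, where $H$ acts trivially on $E$ and $V^H=0$.
We call $(H,V)$ the \dfn{slice module} at $z$.
By the symplectic slice theorem~\cite[Section~2]{SL}, a neighbourhood of $Gz$
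is equivariantly diffeomorphic to a neighbourhood of the zero section in
\[
G\times_H\bigl((\mathfrak g/\h)^*\times E\times V\bigr).
\]
Under this identification, $Z$ becomes $G\times_H(0\times E\times Z_V)$, and
likewise for the principal strata. In particular, $X$ is locally diffeomorphic
to $E\times X_V$.

\begin{de}[\cite{Sj}]
A \dfn{Sjamaar form} is a form on $X_\prin$ whose pullback to $Z_\prin$ is the
restriction of a form on $M$. We write $\Omega_S(X)$ for the complex of
Sjamaar forms.
\end{de}

\begin{prop}\label{prop:basic}\
\begin{enumerate}
\item A form on $Z$ that vanishes on a dense open subset is zero.
\item Restriction $\Omega(X)\to\Omega(X_\prin)$ is injective, and its image
contains $\Omega_S(X)$.
\item A form $\alpha$ on $X$ restricts to a Sjamaar form if and only if
$\pi^*\alpha$ extends to $M$.
\end{enumerate}
\end{prop}

\begin{proof}
For a plot $q:U\to Z$, the sets $q^{-1}(Z_a)$ form a locally finite partition
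of $U$ into locally closed sets. So the union $U_q$ of their interiors is dense
in $U$. In particular, a form on $Z$ that vanishes on each stratum is zero.

A form $\gamma$ as in (1) vanishes on the manifold $Z_\prin$ by continuity.
In the local model at $z$, choose a small $v\in(Z_V)_\prin$. The pullback of
$\gamma$ along $(t,g,y)\mapsto[g,0,y,tv]$ vanishes for $t\neq0$, and hence also
for $t=0$. At $t=0$ this map is a submersion onto the stratum through $z$.
This proves (1), which gives (3) and the injectivity in (2).

Suppose that $\beta\in\Omega(M)$ induces a Sjamaar form. We may average so that
$\beta$ is invariant. By~\cite[Lemma~3.3]{Sj}, its restriction to each $Z_a$ is
pulled back from $X_a$. So if $\pi q=\pi q'$, then $q^*\beta=q'^*\beta$ on
$U_q$, and hence on $U$. Thus $\beta|_Z$ descends to $X$.
\end{proof}

From now on we regard $\Omega_S(X)$ as a subcomplex of $\Omega(X)$, and we use
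the same letter for a form on $X$ and its pullback to $Z$.

\begin{rem}
The inclusion is a quasi-isomorphism. Indeed, both complexes are the global
sections of fine resolutions of the constant sheaf. For $\Omega_S$ this is
proved in~\cite[Section~5]{Sj}. For $\Omega$, the Poincar\'e lemma follows from
homotopy invariance~\cite[6.88]{I} and the radial contraction of
$E\times X_V$. So cohomology cannot detect the difference between them.
\end{rem}

\section{Homogeneous forms}\label{s:homogeneous}

We first show that the comparison of $\Omega_S(X)$ with $\Omega(X)$ depends
only on the homogeneous forms of the slice modules. We then determine these
forms for tori, and in a range of degrees for large modules.

\subsection{Taylor expansion along plots}\label{ss:reduction}

Let $V$ be a unitary $H$-module. For $t\in\R$, write $\delta_t$ for
multiplication by $t$ on $V$, and for the induced maps on $Z_V$ and $X_V$.

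\begin{de}
A form $\alpha$ on $X_V$ is \dfn{homogeneous of weight $\ell$}, where
$\ell\geq0$ is an integer, if $\delta_t^*\alpha=t^\ell\alpha$ for all $t\in\R$.
It is \dfn{polynomial} if its pullback to $Z_V$ is the restriction of a form on
$V$ with polynomial coefficients.
\end{de}

More generally, let $P$ be a manifold of parameters, on which $\delta_t$ acts
trivially, and let $\alpha$ be a form on $P\times Z_V$ or $P\times X_V$.
If $q$ is a plot, then so is $\tilde q(t,u)=\delta_t(q(u))$.
Hence $(\delta_t^*\alpha)(q)$ is smooth in $t$, and we can define forms
$\alpha_\ell$ by
\[
\alpha_\ell(q)=\frac{1}{\ell!}\,
\frac{\partial^\ell}{\partial t^\ell}\Big|_{t=0}(\delta_t^*\alpha)(q).
\]
Since $\delta_s\delta_t=\delta_{st}$, the form $\alpha_\ell$ is homogeneous of
weight $\ell$. For a form on $P\times V$, the same formula gives the terms of
its Taylor series along $P\times0$. It follows that a homogeneous form on $X_V$
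which extends smoothly to a neighbourhood of $0$ in $V$ is polynomial.

\begin{thm}\label{thm:reduction}
For $p\geq0$, the following are equivalent:
\begin{enumerate}
\item $\Omega^j(X)=\Omega_S^j(X)$ for all $j\leq p$;
\item for every slice module $(H,V)$ at a point of $Z$, every homogeneous form
on $X_V$ of degree at most $p$ is polynomial.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Pull a homogeneous form on $X_V$ back to $E\times X_V$, cut it off
near the origin, and extend it by zero to $X$. The result extends to $M$, so
the original form extends near $0\in V$ and is polynomial.

Now assume (2). We prove the following for each $z\in Z$: for every manifold
$P$ and $y\in P$, every form $\alpha$ of degree at most $p$ defined near
$(y,\pi(z))$ in $P\times X$ extends near $(y,z)$ to $P\times M$.
Since $Z$ is closed, (1) then follows using a partition of unity.
We use induction on the stabilizer $H$ of $z$, ordered first by dimension and
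then by number of components.

A local section of $G\to G/H$ trivializes the local model. After absorbing $E$
into $P$ and cutting off, we may therefore assume that $P$ is open in a
Euclidean space and that $\alpha$ is a form on $P\times X_V$.
We must extend it to $P\times V$.

We first extend the Taylor series. Write
$\alpha_\ell=\sum_I dy_I\wedge\alpha_{\ell,I}(y)$, by decomposing its values on
the plots $1_P\times q$. Each $\alpha_{\ell,I}(y)$ is a form on $X_V$ of weight
$\ell$ and degree at most $p$. By (2), it lies in the finite-dimensional space
of polynomial forms of that weight and degree. The dual of this space is
spanned by evaluations on tangent vectors of plots, and these evaluations of
$\alpha_{\ell,I}(y)$ are smooth in $y$. So $\alpha_\ell$ is the restriction of
a smooth form $\beta_\ell$ on $P\times V$ of weight $\ell$.
By Borel's lemma, there is a form $\beta$ on $P\times V$ with Taylor series
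$\sum\beta_\ell$. Put $\gamma=\alpha-\beta|_{P\times Z_V}$.
Then $\gamma_\ell=0$ for all $\ell$, and it remains to extend $\gamma$.

For a plot $q$ of $P\times Z_V$, write
$\gamma(\tilde q)=(\delta_t^*\gamma)(q)+dt\wedge\sigma_t$.
The first term is flat at $t=0$. So is the second, because $t\sigma_t$ is the
coefficient of $ds$, at $s=1$, in the value of $\delta_t^*\gamma$ on the plot
$(s,u)\mapsto\tilde q(s,u)$.

Let $S$ be a sphere in $V$ small enough to lie in the local model, and rescale
so that it has radius one. Put $\Sigma=S\cap Z_V$ and
$\delta(t,y,v)=(y,tv)$. Since $V^H=0$, the points of $\Sigma$ have stabilizers
smaller than $H$. So the induction hypothesis applies at these points to
$\delta^*\alpha$, with parameters $\R\times P$. Using a partition of unity, we
get a form $\eta$ on $\R\times P\times S$ that agrees with $\delta^*\gamma$ on
$\R\times P\times\Sigma$.

Let $\sum_j t^j(\eta_j'+dt\wedge\eta_j'')$ be the Taylor series of $\eta$ at
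$t=0$. By the flatness just proved, $\eta_j'$ and $\eta_j''$ restrict to zero
on $P\times\Sigma$. Let $\chi$ be a cutoff function equal to $1$ near $0$.
As in the proof of Borel's lemma, the series
\[
\sum_j\chi(t/\varepsilon_j)\,t^j(\eta_j'+dt\wedge\eta_j'')
\]
converges in the $C^\infty$ topology if $\varepsilon_j\to0$ fast enough.
Its sum restricts to zero on $\R\times P\times\Sigma$. Subtracting it, we may
assume that $\eta$ is flat along $t=0$.

The pullback of $\eta$ along $(y,v)\mapsto(|v|,y,v/|v|)$ now extends by zero to
a smooth form on $P\times V$. This form agrees with $\gamma$ on
$P\times(Z_V\setminus0)$, and both restrict to zero on $P\times0$.
So their values on any plot agree on a dense open set, and hence everywhere.
\end{proof}

The following observation is the source of all our constraints on homogeneous
forms.

\begin{prop}\label{prop:planes}
Let $B$ be a manifold, and let $v,b:B\to V$ be smooth maps such that
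$\Psi(r,s,u)=rv(u)+sb(u)$ lies in $Z_V$ for all $(r,s,u)\in\R^2\times B$.
If $\alpha$ is homogeneous of weight $\ell$, then the coefficients of
$\Psi^*\alpha$ are polynomials in $(r,s)$ of degree at most $\ell$.
\end{prop}

\begin{proof}
The coefficient of a term containing $k$ of the factors $dr$, $ds$ is smooth on
all of $\R^2$ and homogeneous of degree $\ell-k$.
\end{proof}

\subsection{Tori}\label{ss:tori}

For a torus there are explicit planes through a generic point of $Z_V$, and the
comparison comes down to locating the poles of a rational function of one
variable.

\begin{thm}\label{thm:torus}
If the identity component of $H$ is a torus, then every homogeneous form on
$X_V$ is polynomial.
\end{thm}

\begin{proof}
The set $Z_V$ depends only on the identity component, so we may assume that $H$
is a torus, acting on $V=\C^m$ with weights $w_1,\dots,w_m$.
Put $t_j=|z_j|^2$. Then $Z_V$ is defined by the condition $t\in L$, where
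$L=\{t\in\R^m\mid\sum t_jw_j=0\}$.
We discard the coordinates that vanish identically on $Z_V$. Then
$C=L\cap\R_{>0}^m$ is a non-empty open cone in $L$, and its preimage
$Z^\circ\cong C\times\UU(1)^m$ is open and dense in $Z_V$.
By Proposition~\ref{prop:basic}(1), it is enough to find a polynomial form
that agrees with a given $\alpha$ on $Z^\circ$.

Let $\alpha$ have weight $\ell$. The group $\UU(1)^m$ acts smoothly on $X_V$,
and integrating on each plot defines the Fourier components of $\alpha$, which
again have weight $\ell$. Only finitely many characters occur in polynomial
forms of weight $\ell$. So if each component is polynomial, then $\alpha$ is
their finite sum. We may therefore assume that $\alpha\neq0$ transforms by a
character $\lambda\in\Z^m$. Since $H$ acts trivially on $X_V$, we have
$\lambda\in L$.

Put $x_j=z_j$ and $\epsilon_j=1$ if $\lambda_j\geq0$, and put $x_j=\bar z_j$ and
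$\epsilon_j=-1$ otherwise. Let $\nu_j=|\lambda_j|$ and
$\theta_j=\epsilon_j\,dx_j/x_j$. On $Z^\circ$ we can write uniquely
\[
\alpha=x^\nu\eta,\qquad
\eta=\sum_{I\subseteq\{1,\dots,m\}}\eta_I\wedge\theta_I,\qquad
\eta_I\in\Omega(C).
\]
We regard $\eta$ as a function from $C$ to the exterior algebra $\Lambda$
generated by $L^*$ and the $\theta_j$. Let $\iota_j$ be the contraction of
$\Lambda$ dual to $\theta_j$. The form $\alpha$ is horizontal for $H$, and the
linear relations among the $t_j$ on $L$ are exactly $\sum w_j(\xi)t_j=0$ for
$\xi\in\h$. Therefore
\begin{equation}\label{eq:horizontal}
\textstyle\sum a_jt_j=0\text{ on }L
\quad\Longrightarrow\quad\sum a_j\iota_j\eta=0 .
\end{equation}
In particular, $\eta_I=0$ unless the $t_j$ with $j\in I$ are linearly
independent on $L$.

We first show that $\eta$ is a polynomial in $t$. Fix $c\in C$ and put
$u_j=\sqrt{c_j/t_j}$. The map $x_j\mapsto(r+isu_j)x_j$ sends $t$ to
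$r^2t+s^2c$, so it is a family of planes in $Z_V$ parametrized by $Z^\circ$.
Set $r=1$. By Proposition~\ref{prop:planes}, for each $t\in C$ the expression
\begin{equation}\label{eq:polynomial}
\prod_j(1+isu_j)^{\nu_j}\;A_s\,\eta(t+s^2c)
\end{equation}
is a polynomial in $s$ of degree at most $\ell$. Here $A_s$ is the automorphism
of $\Lambda$ that fixes $L^*$ and satisfies
\[
A_s\theta_j=\theta_j+\epsilon_j\frac{is\,du_j}{1+isu_j},
\qquad\text{where } du_j=-\frac{u_j}{2t_j}\,dt_j .
\]
Both $A_s$ and $A_s^{-1}$ are rational in $s$ and bounded at infinity, with
poles only at the points $i/u_j$. So $\eta(t+s^2c)$ is a rational function of
$s$, of growth $O(|s|^\ell)$, whose poles lie in the open upper half plane.
But it is even in $s$, so it has no poles. Thus the $(\ell+1)$st derivative of
$\eta$ in every direction $c\in C$ vanishes. Since $C$ is open and connected,
$\eta$ is a polynomial, which we extend to $L$.

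Next, suppose that $\nu_j=0$. We claim that
\begin{equation}\label{eq:residue}
dt_j\wedge\iota_j\eta=0\quad\text{at every point of }L\text{ with }t_j=0.
\end{equation}
Let $K$ be the set of indices $k$ for which $t_k$ is proportional to $t_j$ on
$L$. The ratios are positive. For $k\in K$ we have $u_k=u_j$, and
$\lambda_k=0$ since $\lambda\in L$. Fix $c$, and take $t$ in the dense open
subset of $C$ where $u_k\neq u_j$ for all $k\notin K$.
At $s_0=i/u_j$, the scalar factor in~\eqref{eq:polynomial} is non-zero, and the
factors of $A_s$ belonging to the indices outside $K$ are regular and
invertible. Hence
\[
\Bigl(1+\frac{is\,du_j}{1+isu_j}\wedge\sum_{k\in K}\iota_k\Bigr)\eta(t+s^2c)
\]
is regular at $s_0$. By~\eqref{eq:horizontal}, $\sum_{k\in K}\iota_k\eta$ is a
positive multiple of $\iota_j\eta$. The vanishing of the residue therefore
gives~\eqref{eq:residue} at the point $t+s_0^2c=t-(t_j/c_j)c$.
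These points fill an open subset of the hyperplane $t_j=0$, so the claim
follows.

Finally, fix $I$ with $\eta_I\neq0$, and complete the $t_j$, $j\in I$, to linear
coordinates on $L$. By~\eqref{eq:residue}, for each $j\in I$ with $\nu_j=0$,
every monomial of $\eta_I$ contains $t_j$ or $dt_j$. For these indices,
\[
t_j\theta_j=\bar z_j\,dz_j\qquad\text{and}\qquad
dt_j\wedge\theta_j=d\bar z_j\wedge dz_j .
\]
For the other $j\in I$, $x_j$ divides $x^\nu$ and $x_j\theta_j=\pm dx_j$.
So $x^\nu\eta_I\wedge\theta_I$ is polynomial.
\end{proof}

\subsection{Large modules}\label{ss:large}

For a general compact group $H$, we obtain planes in $Z_V$ by deforming complex
lines. They allow us to continue a homogeneous form to the complexification of
$Z_V$.

Identify $V\otimes_\R\C$ with $V\oplus V^*$, so that the real points are the
pairs $(v,v^*)$, with $v^*$ the Hermitian dual of $v$. Then $Z_V$ is the set of
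real points of
\[
N=\{(v,\phi)\in V\oplus V^*\mid\phi(\xi v)=0\text{ for all }\xi\in\h\}.
\]
Let $V_s$ be the Zariski open set of points of $V$ with closed $H_\C$-orbit and
finite stabilizer. The part $N_s$ of $N$ lying over $V_s$ is a holomorphic
vector bundle over $V_s$, and its real points form the manifold
$Z_s=Z_V\cap V_s$. By the Kempf--Ness theorem~\cite{KN}, $Z_s$ consists of the
points of $Z_V$ with finite stabilizer, and the local diffeomorphism
$H_\C\times_HZ_s\to V_s$ is bijective. If $Z_s$ is non-empty, then it contains
the principal stratum.

\begin{de}
The module $V$ is \dfn{large} if $V_s\neq\emptyset$ and
$\dim(N\setminus N_s)\leq\dim N_s-2$. In this case, we write $c(V)$ for the
codimension of the singular locus of $N$, and put $n(V)=\dim_\C V-\dim H$.
\end{de}

Every component of $N$ has dimension at least $2\dim_\C V-\dim H=\dim N_s$.
So for a large module, $N$ is a reduced and irreducible complete intersection
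with $c(V)\geq2$, and hence it is normal. Its singular points are those with
infinite stabilizer. Counting the dimensions of the fibres of $N\to V$ shows
that a module which is $2$-large in the sense of~\cite[Definition~2.1]{HSS} is
large. For a connected simple group, this covers all but finitely many modules
with $V^H=0$; see~\cite[Section~1]{HSS}.

We will use the following theorem of Vetter~\cite{V} and Greuel~\cite{Gre}; see
also~\cite{Gra}. On a normal complete intersection whose singular locus has
codimension at least $p+2$, the sheaf of K\"ahler $p$-forms is reflexive.
In particular, a holomorphic $p$-form on the smooth locus extends, near each
point of the variety, to a holomorphic form on the ambient space.

\begin{thm}\label{thm:large}
Let $V$ be large, and suppose that $c(V)\geq\min(p,n(V))+2$.
Then every homogeneous $p$-form on $X_V$ is polynomial.
\end{thm}

\begin{proof}
Let $\alpha$ have weight $\ell$. As in the proof of Theorem~\ref{thm:torus}, we
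may assume that it transforms by a character of the circle of unit scalars.
Consider the space of planes
\[
\cP=\{(v,b)\in V\times V\mid \mu(v)=0,\ d\mu_v(b)=0,\ \mu(b)=0\}.
\]
Its points are the pairs whose real span lies in $Z_V$.
For $a\in Z_s$ it contains $(a,ia)$. The derivative there of the last two
equations with respect to $b$ is
\begin{equation}\label{eq:onto}
(d\mu_a,d\mu_{ia}):V\longrightarrow\h^*\oplus\h^* .
\end{equation}
This map has kernel $K=(\h_\C a)^\perp$, and it is onto because $a$ has finite
stabilizer in $H_\C$. So near $(a,ia)$, $\cP$ is a real-analytic manifold, and
its first projection is a submersion to $Z_s$ with vertical tangent space $K$.

We first show that $\alpha$ is real-analytic on $Z_s$. The span of the vectors
$b$ near $ia$ with $(a,b)\in\cP$ contains $K$, and $T_aZ_s=K\oplus\h a$.
So we can choose finitely many analytic local sections $v\mapsto(v,b_j(v))$ of
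$\cP$ such that the vector fields $b_j$, together with the vector fields of a
basis $\xi_k$ of $\h$, span $TZ_s$ near $a$. On $p$-forms on $Z_s$ near $a$,
define
\[
D\beta=\sum_j\frac{\partial^{2\ell+2}}{\partial s^{2\ell+2}}\Big|_{s=0}
(\mathrm{id}+sb_j)^*\beta+\sum_k\mathcal L_{\xi_k}^{2\ell+2}\beta .
\]
This is a differential operator with analytic coefficients. Its principal
symbol at a covector $\zeta$ is the scalar
$\sum\zeta(b_j)^{2\ell+2}+\sum\zeta(\xi_k)^{2\ell+2}$, so it is elliptic.
By Proposition~\ref{prop:planes} and invariance, $D\alpha=0$. Solutions of such
a system are analytic~\cite{MN}. Hence $\alpha$ extends to a holomorphic form
$\hat\alpha$ on a neighbourhood of $Z_s$ in $N_s$. Since $\alpha$ is an
eigenform for both real and unit scalars, $\hat\alpha$ is an eigenform for the
Lie derivative along the Euler field of the vector bundle $N_s\to V_s$.

Next we continue $\hat\alpha$ along the fibres. Let $B$ be a small connected
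neighbourhood of $(a,ia)$ in the complexification of $\cP$, and define
$\Psi:\C^2\times B\to N$ by $\Psi(r,s,v,b)=rv+sb$.
The form $\Psi^*\hat\alpha$ is defined near $(1,0,a,ia)$, and it is polynomial
in $(r,s)$ by Proposition~\ref{prop:planes}. After shrinking $B$, it therefore
extends to a holomorphic form $\Theta$ on $\C^2\times B$.
The set where $\Psi$ is a submersion into $N_s$ is the complement of a proper
analytic subset, so it is connected. On this set, $\Theta$ and $d\Theta$ are
annihilated by contraction with $\ker d\Psi$, by the identity theorem.
So there $\Theta$ is locally the pullback of a unique holomorphic germ on $N_s$.

We have $\Psi(r,s,a,ia)=((r+is)a,(r-is)a^*)$. Take $r+is=1$ and
$r-is=\tau\in[0,1]$. At each of these points $\Psi$ is a submersion.
Indeed, $r\neq0$, so $(v,b)\mapsto(rv+sb,b)$ is an automorphism of the
complexified space of planes. It changes the complexification
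of~\eqref{eq:onto} only by an invertible combination of its two components, so
the first projection is again a submersion at the new point.
Thus $\hat\alpha$ continues analytically along the path $(a,\tau a^*)$ to the
point $(a,0)$ of the zero section. The germ obtained there is an eigenform for
the Euler field, so it is polynomial along the fibres. It therefore extends to
a holomorphic form $\alpha_a$ on the whole of $N_s$ over a neighbourhood of $a$
in $V_s$. By uniqueness of continuation, $\alpha_a=\hat\alpha$ near $(a,a^*)$.

We now glue these forms. Let $\cF$ be the direct image on $V_s$ of the sheaf of
holomorphic $p$-forms on $N_s$. A germ of $\cF$ at $a\in Z_s$ is determined by
its germ at $(a,a^*)$. So the $\alpha_a$ define an $H$-invariant section of
$\cF$ along $Z_s$. Each $\alpha_a$ is infinitesimally invariant under $\h$, and
hence under $\h_\C$. Since $V_s\cong H_\C\times_HZ_s$, the rule
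$ga\mapsto g_*\alpha_a$ is well defined, and infinitesimal invariance shows
that near $ga$ it is represented by the single section $g_*\alpha_a$.
We obtain a holomorphic form $\tilde\alpha$ on $N_s$ extending $\alpha|_{Z_s}$.

By Hartogs' theorem, every holomorphic form on $N_s$ extends to the smooth locus
of $N$. If $p\leq c(V)-2$, the theorem of Vetter and Greuel then extends
$\tilde\alpha$ to a neighbourhood of $0$ in $V\oplus V^*$.
Otherwise, $p>n$ and $n\leq c(V)-2$, where $n=n(V)$. The form $\tilde\alpha$ is
horizontal for $\h_\C$, by the identity theorem, and the symplectic form
$\omega$ of $V\oplus V^*$ makes $TN_s/\h_\C$ a symplectic vector bundle of rank
$2n$. By the Lefschetz isomorphism of linear algebra, either $\tilde\alpha=0$
or $\tilde\alpha=\omega^{p-n}\wedge\alpha'$ for a holomorphic form $\alpha'$ of
degree $2n-p<n$. The form $\alpha'$ extends near $0$, and hence so does
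$\tilde\alpha$.

In both cases, $\alpha$ agrees near $0$ with a smooth form on $V$, first on
$Z_s$ and then on $Z_V$ by Proposition~\ref{prop:basic}(1).
So $\alpha$ is polynomial.
\end{proof}

Theorems~\ref{thm:reduction}, \ref{thm:torus} and~\ref{thm:large} combine to
give:

\begin{cor}\label{cor:positive}
Let $p\geq0$. Suppose that for every slice module $(H,V)$ at a point of $Z$,
either the identity component of $H$ is a torus, or $V$ is large and
$c(V)\geq\min(p,n(V))+2$. Then $\Omega^j(X)=\Omega_S^j(X)$ for all $j\leq p$.
In particular, $\Omega(X)=\Omega_S(X)$ whenever the identity component of $G$
is a torus.
\end{cor}

For $p=0$ the inequality is automatic.

\begin{ex}
Let $R_d$ be the $\SU(2)$-module of binary forms of degree $d\geq5$.
The complement of $V_s$ consists of the forms with a root of multiplicity at
least $d/2$, and has codimension at least $2$. The non-zero forms with infinite
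stabilizer have one-dimensional stabilizers and form a set of dimension at most
$3$. So $R_d$ is large. A singular point of $N$ is fixed by a torus or a
unipotent subgroup, so the singular locus has dimension at most $4$.
Thus $c(R_d)\geq2d-5\geq d=n(R_d)+2$. Every other slice module belongs to a
proper subgroup of $\SU(2)$, whose identity component is a torus.
So the two complexes agree in all degrees.
\end{ex}

\section{Forms that do not extend}\label{s:counter}

We now construct homogeneous forms that are not polynomial. In each case, the
value of the form on a plot has a square and a cube that are visibly smooth.
By Theorem~\ref{thm:reduction}, the complexes then differ for every Hamiltonian
manifold having one of these slice modules, such as the compact manifold
$\mathbb P(V\oplus\C)$.

\subsection{A smooth function}\label{ss:function}

Let $R_d$ be the unitary $\SU(2)$-module of forms of degree $d$ in $x$ and $y$,
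and put $R=R_3\oplus R_1$. Let
\[
G=\SU(2)\times\SU(2)\times\UU(1)\qquad\text{act on}\qquad
V=R_1\oplus(R\otimes\C^2)\cong\C^{14}.
\]
The first factor acts on $R_1$ and $R$, and the second acts on $\C^2$.
The circle acts with weight $-1$ on the first summand and with weight $2$ on
$R\otimes\C^2$.

\begin{thm}\label{thm:function}
There is a smooth function $f$ on the diffeological space $X_V$ such that $f^2$
and $f^3$ are restrictions of invariant polynomials, but $f$ does not extend
smoothly to any neighbourhood of $0$ in $V$.
In particular, $\Omega^0_S(X_V)\neq\Omega^0(X_V)$.
\end{thm}

\begin{proof}
Write points of $V$ as $(w,a,b)$, with $w\in R_1$ and $a,b\in R$.
The equations of $Z_V$ are
\[
\langle a,b\rangle=0,\qquad |a|=|b|,\qquad |w|^2=2(|a|^2+|b|^2),
\]
\begin{equation}\label{eq:first}
\langle\xi w,w\rangle+\langle\xi a,a\rangle+\langle\xi b,b\rangle=0
\quad\text{for all }\xi\in\mathfrak{sl}_2(\C).
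\end{equation}
Let $h\in\mathfrak{sl}_2(\C)$ act on $x^jy^k$ by $j-k$. Its eigenvalues on $R$
are $3,1,1,-1,-1,-3$. Let $e_3,e_1\in R_3$ and $e_1'\in R_1$ be the unit vectors
of $R$ that are positive multiples of $x^3$, $x^2y$ and $x$.

Consider a non-zero point of $Z_V$, and put $\rho=|a|=|b|$, so that $|w|=2\rho$.
Using the first factor of $G$, we can arrange that $w\in\C y$.
Let $\Pi$ be the orthogonal projection of $R$ onto the span of $a$ and $b$.
Equation~\eqref{eq:first} with $\xi=h$ says that $\operatorname{tr}(h\Pi)=4$,
that is, $\operatorname{tr}((h-1)\Pi)=2$. Now $h-1$ has eigenvalue $2$ on $e_3$,
eigenvalue $0$ on $e_1$ and $e_1'$, and negative eigenvalues otherwise.
So $\Pi$ must fix $e_3$ and annihilate the negative eigenspaces. Therefore
\begin{equation}\label{eq:normal}
aa^*+bb^*=\rho^2(e_3e_3^*+uu^*),\qquad
u=\sigma e_1+\tau e_1',\quad|\sigma|^2+|\tau|^2=1 .
\end{equation}
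Every such $u$ occurs. Indeed, take $a=\rho e_3$, $b=\rho u$ and $w\in\C y$ of
norm $2\rho$. These are weight vectors, so~\eqref{eq:first} holds for the root
vectors $\xi$ as well as for $h$.

Take the component of $aa^*+bb^*$ in $\Hom(R_1,R_3)\cong R_3\otimes R_1$, and
apply the multiplication map $R_3\otimes R_1\to R_4$. This defines a quadratic
polynomial map $\varphi:V\to R_4$, which is equivariant for the first factor of
$G$ and invariant under the other two. The operator $e_1e_1'^*$ corresponds to
a non-zero multiple of $x^2y\otimes y$. So after rescaling $\varphi$, its value
at the point~\eqref{eq:normal} is
\[
\rho^2\sigma\bar\tau\cdot x^2y^2 .
\]

The classical invariants of the quartic $\sum\binom4jc_jx^{4-j}y^j$ are
$c_0c_4-4c_1c_3+3c_2^2$ and $\det(c_{j+k})_{0\leq j,k\leq2}$.
Neither vanishes at $x^2y^2$. Let $I_2$ and $I_3$ be their multiples taking the
value $1$ there. Then $I_2\circ\varphi$ and $I_3\circ\varphi$ are $G$-invariant
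polynomials, and $(I_2\circ\varphi)^3=(I_3\circ\varphi)^2$ on $Z_V$.
So there is a unique function $f:Z_V\to\C$ with
\[
f^2=I_2\circ\varphi\qquad\text{and}\qquad f^3=I_3\circ\varphi .
\]
It equals $\rho^2\sigma\bar\tau$ at the point~\eqref{eq:normal}, so it is not
zero. By uniqueness, it is $G$-invariant and homogeneous of weight $2$.
By Theorem~\ref{thm:joris}, its composite with every plot is smooth.
Thus $f\in\Omega^0(X_V)$.

Suppose that $f$ extends smoothly near $0$. Then it is the restriction of a
homogeneous quadratic polynomial $g$. Let a further circle act by scalars on
the summand $R_3\otimes\C^2$ alone. This action commutes with $G$ and preserves
$Z_V$. A scalar $\lambda$ multiplies $\varphi$, and hence $f$, by $\lambda$.
By averaging, we may assume that $g$ is $G$-invariant and is also multiplied by
$\lambda$. Then $g$ is complex linear in the component in $R_3\otimes\C^2$, and
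real linear in the remaining components. For the first factor of $G$, it is
thus an invariant pairing between a sum of copies of $R_3$ and a sum of copies
of $R_1$. By Schur's lemma $g=0$, which is a contradiction.
\end{proof}

For a unitary module $V$ of a compact group, let $\C[X_V]$ be the ring of
restrictions to $Z_V$ of complex-valued invariant polynomials.
Herbig, Schwarz and Seaton conjectured that $\operatorname{Spec}\C[X_V]$ always
has symplectic singularities and is graded
Gorenstein~\cite[Conjecture~1.2]{HSS}. They proved this for tori, for $\SU(2)$
and for $3$-large modules. A variety with symplectic singularities is normal by
definition.

\begin{cor}\label{cor:normal}
For the module $V$ above, $\C[X_V]$ is not normal.
Hence~\cite[Conjecture~1.2]{HSS} is false.
\end{cor}

\begin{proof}
In a normal domain, if $b^3=c^2$, then $b=g^2$ and $c=g^3$ for some $g$, namely
$c/b$ or $0$. The same holds in a finite product of normal domains.
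If $\C[X_V]$ were normal, we could apply this to $b=f^2$ and $c=f^3$, and
conclude that $f=g$ is polynomial.
\end{proof}

\subsection{Forms pulled back from a quadric}\label{ss:quadric}

By Theorem~\ref{thm:large}, there is no such homogeneous function for a large
module. We now show that forms of higher degree can still fail to extend.

Let $n\geq1$, and let $Q=\{x\in\C^{n+2}\mid x\cdot x=0\}$, where the dot is the
standard bilinear form. There is a classical holomorphic $n$-form $\kappa$ on
$Q\setminus0$, characterized by
\begin{equation}\label{eq:kappa}
\det(y,x,\xi_1,\dots,\xi_n)=(y\cdot x)\,\kappa_x(\xi_1,\dots,\xi_n)
\end{equation}
for $y\in\C^{n+2}$ and $\xi_j\in T_xQ=x^\perp$. This makes sense because the
left side vanishes for $y\in x^\perp$. Squaring~\eqref{eq:kappa} and expanding
the Gram determinant gives
\begin{equation}\label{eq:gram}
\kappa_x(\xi_1,\dots,\xi_n)^2=-\det(\xi_j\cdot\xi_k).
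\end{equation}

\begin{prop}\label{prop:quadric}
The form $\kappa$ extends to a form on the diffeological space $Q$.
It is not the restriction of a holomorphic polynomial form on $\C^{n+2}$.
\end{prop}

\begin{proof}
For a plot $x:U\to Q$, define $\kappa(x)$ to be $x^*\kappa$ at the points where
$x\neq0$, and zero at the other points. This is compatible with pullbacks, so
we only need to check that it is smooth. Let $\partial_1,\dots,\partial_n$ be
constant vector fields on $U$, put $x_j=\partial_jx$, and let
$f=\kappa(x)(\partial_1,\dots,\partial_n)$.

Define a smooth map $w:U\to\C^{n+2}$ by requiring that
$y\cdot w=\det(y,x,x_1,\dots,x_n)$ for all $y$. Expanding along the first row,
we can write $-\det(x_j\cdot x_k)=x_1\cdot e$, where $e$ is a linear combination
of the $x_k$ with smooth coefficients. Note that $x\cdot e=0$.
Where $x\neq0$, we have $w=fx$, and so~\eqref{eq:gram} gives
\[
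f^2=x_1\cdot e\qquad\text{and}\qquad f^3=(\partial_1w)\cdot e .
\]
At a point where $x=0$, we have $x_j\cdot x_k=-x\cdot\partial_j\partial_kx=0$.
We also have $\partial_1w=0$ there, since each term of the derivative has a zero
or a repeated column. So both identities hold on all of $U$, and $f$ is smooth
by Theorem~\ref{thm:joris}.

The form $\kappa$ is non-zero, has weight $n$, and is annihilated by contraction
with the Euler field $\mathcal E$. So $\iota_{\mathcal E}d\kappa=n\kappa\neq0$.
If $\kappa$ had a polynomial extension, it would have one of weight $n$.
But an $n$-form of weight $n$ on $\C^{n+2}$ has constant coefficients, and so is
closed.
\end{proof}

Let $\SU(2)$ act on $V=\C^k\otimes\C^2$, where $k\geq3$. Write points of $V$ as
pairs $(a,b)$ of vectors in $\C^k$, so that
$Z_V=\{\bar a\cdot b=0,\ |a|=|b|\}$. The functions
\[
u_j=\bar a_ja_k+\bar b_jb_k\qquad\text{and}\qquad v_j=b_ja_k-a_jb_k
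\]
are invariant, and $v_k=0$. Moreover,
\begin{equation}\label{eq:uv}
\sum_{j<k}u_jv_j=a_k^2\,(\bar a\cdot b)-b_k^2\,(\bar b\cdot a)
+a_kb_k\,(\bar b\cdot b-\bar a\cdot a).
\end{equation}
Identify $Q$ linearly with the quadric $\sum_{j<k}u_jv_j=0$ in $\C^{2k-2}$, so
that $n=2k-4$. Then $F=(u_j,v_j)_{j<k}$ is a smooth map $X_V\to Q$.

\begin{thm}\label{thm:su2}
For $k\geq3$, the form $F^*\kappa\in\Omega^{2k-4}(X_V)$ is not a Sjamaar form.
For $k\geq4$, the module $V$ is large with $c(V)=2k-3$, and
$\Omega^j(X_V)=\Omega^j_S(X_V)$ for all $j\leq2k-5$.
\end{thm}

In particular, the constant $2$ in Theorem~\ref{thm:large} cannot be lowered.

\begin{proof}
We complexify by replacing $\bar a$ and $\bar b$ with independent variables
$a'$ and $b'$. The variety $N$ is then given by $a'\cdot b=0=b'\cdot a$ and
$a'\cdot a=b'\cdot b$. Equivalently, the vectors $(a,b')$ and $(b,-a')$ span an
isotropic subspace of $\C^{2k}$ for the quadratic form $(x,x')\mapsto x\cdot x'$.
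The three equations have independent differentials exactly on the set $N^\circ$
where these two vectors are linearly independent. By Witt's theorem,
$\mathrm O(2k,\C)$ acts transitively on $N^\circ$. Since $k\geq3$, the
stabilizers contain reflections, and so $N^\circ$ is connected.
Its real points form $Z_V\setminus0$. By~\eqref{eq:uv}, the complexification of
$F$ maps $N$ to $Q$.

Suppose that $F^*\kappa$ is a Sjamaar form. Being homogeneous, it is the
restriction of a polynomial form $\beta$, which we complexify.
The manifold $N^\circ\setminus F^{-1}(0)$ is connected, and it has real points,
such as the one where $a$ and $b$ are the last and first standard basis vectors.
By the identity theorem, $\beta=F^*\kappa$ on all of it. Now define an affine map
$\sigma:\C^{2k-2}\to V\oplus V^*$ by
\[
a=(0,\dots,0,1),\qquad b=(v,0),\qquad a'=(u,0),\qquad b'=0 .
\]
It sends $Q\setminus0$ into $N^\circ$, and $F\circ\sigma$ is the identity.
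So $\sigma^*\beta$ is a holomorphic polynomial extension of $\kappa$,
contradicting Proposition~\ref{prop:quadric}.

For the second statement, $V_s$ consists of the linearly independent pairs
$(a,b)$, and $\dim N_s=4k-3$. The part of $N$ over the pairs of rank one has
dimension $(k+1)+(2k-2)=3k-1$, and the part over $0$ has dimension $2k$.
So $V$ is large for $k\geq4$. The singular locus $N\setminus N^\circ$ has
dimension $2k$, so $c(V)=2k-3$. Since $\SU(2)$ acts freely on $Z_V\setminus0$,
Corollary~\ref{cor:positive} applies with $p=2k-5$.
\end{proof}

\subsection{Dependence on the presentation}\label{ss:presentation}

For $k=3$, the quotient $X=X_V$ of the previous subsection has a second
presentation, which reflects the classical isomorphism
$\mathfrak{so}_6\cong\mathfrak{sl}_4$. Let $\UU(1)$ act on $\C^3\times\C$ with
weights $(1,1,1,-1)$. The zero level is $Z'=\{(z,w)\mid|z|=|w|\}$, and we put
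$X'=Z'/\UU(1)$.

\begin{thm}\label{thm:presentation}
There is a homeomorphism $X\to X'$ that identifies $\Omega_S^0(X)$ with
$\Omega_S^0(X')$ and restricts to a symplectomorphism of the principal strata,
but does not identify $\Omega^2_S(X)$ with $\Omega_S^2(X')$.
\end{thm}

\begin{proof}
The maps $\zeta=a\times b$ and $\zeta=wz$ induce proper continuous bijections
$X\to\C^3$ and $X'\to\C^3$, with $|\zeta|=|a|^2=|z|^2$. We use them to identify
$X$ with $X'$. Both principal strata correspond to $\zeta\neq0$.
There, the vectors $a/|a|$, $b/|b|$ and $\bar\zeta/|\zeta|$ form a unitary basis,
and so
\begin{equation}\label{eq:generators}
\bar a_ja_l+\bar b_jb_l=|\zeta|\,\delta_{jl}-\zeta_j\bar\zeta_l/|\zeta|
=|z|^2\delta_{jl}-z_j\bar z_l .
\end{equation}
The invariant polynomials on $X$ are generated by $\zeta$, $\bar\zeta$ and the
left sides of~\eqref{eq:generators}. Those on $X'$ are generated by $\zeta$,
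$\bar\zeta$ and the $z_j\bar z_l$. By~\eqref{eq:generators} and its trace, the
two lists have the same linear span. Every smooth invariant function is a smooth
function of the generating invariants~\cite{Sc}, so
$\Omega_S^0(X)=\Omega_S^0(X')$. In particular, the principal strata are
diffeomorphic.

By Lagrange's identity for cross products, the $1$-form
$\bar\zeta\cdot d\zeta/|\zeta|$ pulls back to $\bar a\cdot da+\bar b\cdot db$ on
$Z_V\setminus0$. It pulls back to $\bar z\cdot dz+\bar w\,dw$ on $Z'\setminus0$.
Taking exterior derivatives shows that the reduced symplectic forms agree.

Finally, by~\eqref{eq:generators}, the map $F$ is given on $X'$ by
\[
(u_1,u_2,v_1,v_2)=(-z_1\bar z_3,\ -z_2\bar z_3,\ wz_2,\ -wz_1).
\]
This formula sends all of $\C^4$ into $Q$, so it defines a plot of $Q$.
By Proposition~\ref{prop:quadric}, the value of $\kappa$ on this plot is a
smooth form on $\C^4$, and it extends $F^*\kappa$. Thus $F^*\kappa$ lies in
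$\Omega_S^2(X')$. By Theorem~\ref{thm:su2}, it does not lie in $\Omega_S^2(X)$.
\end{proof}

\begin{thebibliography}{KMW}

\bibitem[ACG]{ACG} {\scshape J.M. Arms, R.H. Cushman, and M.J. Gotay},
\emph{A universal reduction procedure for Hamiltonian group actions},
in The Geometry of Hamiltonian Systems, MSRI Publ. 22, Springer (1991), 33--51.

\bibitem[BWZ]{BWZ} {\scshape G. Barbieri, J. Watts, and F. Ziegler},
\emph{Remarks on diffeological Frobenius reciprocity}, arXiv:2403.03927.

\bibitem[CW]{CW} {\scshape J.D. Christensen and E. Wu},
\emph{Tangent spaces and tangent bundles for diffeological spaces},
Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{57}(1) (2016), 3--50.

\bibitem[DKP]{DKP} {\scshape J. Duncan, S.G. Krantz, and H.R. Parks},
\emph{Nonlinear conditions for differentiability of functions},
J. Analyse Math. \textbf{45} (1985), 46--68.

\bibitem[Gra]{Gra} {\scshape P. Graf},
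\emph{The generalized Lipman--Zariski problem},
Math. Ann. \textbf{362} (2015), 241--264.

\bibitem[Gre]{Gre} {\scshape G.-M. Greuel},
\emph{Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von
vollst\"andigen Durchschnitten}, Math. Ann. \textbf{214} (1975), 235--266.

\bibitem[HSS]{HSS} {\scshape H.-C. Herbig, G.W. Schwarz, and C. Seaton},
\emph{Symplectic quotients have symplectic singularities},
Compos. Math. \textbf{156} (2020), 613--646.

\bibitem[I]{I} {\scshape P. Iglesias-Zemmour},
\emph{Diffeology}, Mathematical Surveys and Monographs, 185, AMS, 2013.

\bibitem[J]{J} {\scshape H. Joris},
\emph{Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e
universelle des immersions}, Arch. Math. \textbf{39} (1982), 269--277.

\bibitem[KMW]{KMW} {\scshape Y. Karshon, D. Miyamoto, and J. Watts},
\emph{Diffeological submanifolds and their friends},
Differential Geom. Appl. \textbf{96} (2024).

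\bibitem[KW]{KW} {\scshape Y. Karshon and J. Watts},
\emph{Basic forms and orbit spaces: a diffeological approach},
SIGMA \textbf{12} (2016), 026.

\bibitem[KN]{KN} {\scshape G. Kempf and L. Ness},
\emph{The length of vectors in representation spaces},
Lecture Notes in Math., 732, Springer (1979), 233--243.

\bibitem[L]{L} {\scshape Y. Lin},
\emph{Descent of basic forms to quotients by locally free Lie group actions},
arXiv:2605.01891.

\bibitem[Mi]{Mi} {\scshape D. Miyamoto},
\emph{The basic de Rham complex of a singular foliation}, arXiv:2102.10091.

\bibitem[MN]{MN} {\scshape C.B. Morrey and L. Nirenberg},
\emph{On the analyticity of the solutions of linear elliptic systems of partial
differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957), 271--290.

\bibitem[Sc]{Sc} {\scshape G.W. Schwarz},
\emph{Smooth functions invariant under the action of a compact Lie group},
Topology \textbf{14} (1975), 63--68.

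\bibitem[Sj]{Sj} {\scshape R. Sjamaar},
\emph{A de Rham theorem for symplectic quotients},
Pacific J. Math. \textbf{220} (2005), 153--166;
numbering as in arXiv:math/0208080.

\bibitem[SL]{SL} {\scshape R. Sjamaar and E. Lerman},
\emph{Stratified symplectic spaces and reduction},
Ann. of Math. \textbf{134} (1991), 375--422.

\bibitem[T]{T} {\scshape V. Thilliez},
\emph{Functions with ultradifferentiable powers}, arXiv:1909.00177.

\bibitem[V]{V} {\scshape U. Vetter},
\emph{\"Au\ss ere Potenzen von Differentialmoduln reduzierter vollst\"andiger
Durchschnitte}, Manuscripta Math. \textbf{2} (1970), 67--75.

\bibitem[W]{W} {\scshape J. Watts},
\emph{Diffeologies, differential spaces, and symplectic geometry},
Ph.D. thesis, University of Toronto, 2012, arXiv:1208.3634.

\end{thebibliography}
\end{document}
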